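\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tangent flags and the order of the automorphism group of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea and Fassarella bounded the order of the automorphism group of a foliation $\Fcal$ on a smooth projective surface $X$ in terms of $K_{\Fcal}^2$ and $K_{\Fcal}K_X$, when $K_{\Fcal}$ is ample and the group is finite. We give a short proof of their theorem, with a smaller bound, which uses neither webs nor projective duality. As a complement, we show that the bound can be taken polynomial.
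\end{abstract}
\maketitle

\section{Introduction}

By a theorem of A. Hurwitz \cite{H}, a smooth projective curve of genus $g\ge 2$ has at most $84(g-1)$ automorphisms. For surfaces of general type, a first estimate of exponential size is due to A. Andreotti \cite{A}. A. Howard and A. J. Sommese \cite{HS} studied the problem in higher dimension, and G. Xiao \cite{X1,X2} found the linear bound $42^2K_X^2$ for minimal surfaces.

The same question makes sense for a holomorphic foliation $\Fcal$ on a smooth projective surface $X$. For foliations of general type, finiteness was established by J. V. Pereira and P. F. S\'anchez \cite{PS}. Later M. Corr\^ea and T. Fassarella \cite[Theorem 4.2]{CF} proved that, if $K_{\Fcal}$ is ample and $\Aut(\Fcal)$ is finite, then
\begin{equation}\label{CFbound}
|\Aut(\Fcal)|\le \left((3m^2+2m)K_{\Fcal}^{2}\right)^{(m^2K_{\Fcal}^2+2)^2-1},
\qquad m=(K_{\Fcal}\cdot(K_X+4K_{\Fcal})+1)^2+3K_{\Fcal}^2 .
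\end{equation}
Better estimates have since been found under additional hypotheses. M. Corr\^ea and A. Muniz \cite{CM} gave polynomial bounds for several classes of surfaces and foliations. C. Spicer and R. Svaldi \cite{SS} and S. Xu \cite{Xu} gave bounds in terms of volumes, with restrictions on the singularities. In \eqref{CFbound}, by contrast, both the surface and the singularities are arbitrary.

The proof in \cite{CF} embeds $X$ by an effective form of Matsusaka's Big Theorem and replaces $\Fcal$ by its dual web. It shows that this web fills the dual projective space, computes its characteristic numbers by duality and a tangency formula, and counts its automorphisms by B\'ezout's Theorem.

Our purpose is to give a simpler proof of \eqref{CFbound}, see Theorem \ref{main}. As in \cite{HS,CF}, we embed $X$ and count matrices. The difference is that we encode the foliation by an ordinary projective surface $Z$, formed by the pairs (point, tangent line to the leaf). The group is the stabilizer of $Z$, and the Leibniz rule bounds the degree of $Z$. This replaces the whole passage through webs and leaves no degenerate case to exclude. For the embedding we use $K_X+4K_{\Fcal}$, following \cite[Section 6]{CM}, so that Reider's Theorem is the only result we need beyond basic algebraic geometry.

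The equations obtained in this way can also be restricted to a two-dimensional torus. This leads to the estimate $|\Aut(\Fcal)|\le (10m)^5$ under the same hypotheses, see Theorem \ref{polynomial}. We are not aware of an earlier polynomial bound in this generality. It is not used in the proof of \eqref{CFbound}.

Section \ref{foliations} fixes the notation. In Section \ref{flags} we construct $Z$ and bound its stabilizer. The two theorems are proved in Section \ref{results}.

\section{Foliations on Surfaces}\label{foliations}

Throughout, $X$ is a smooth irreducible complex projective surface, and line bundles are written additively. A \textbf{foliation} $\Fcal$ on $X$ consists of holomorphic vector fields $v_i$ with isolated zeros, defined on the members $U_i$ of an open covering, such that $v_i=f_{ij}v_j$ with $f_{ij}\in\mathcal O^*(U_i\cap U_j)$. The cocycle $\{f_{ij}\}$ defines the \textbf{canonical bundle} $K_{\Fcal}$. The zeros of the $v_i$ form the finite \textbf{singular set} $\Sing(\Fcal)$, and we put $X^{\circ}=X\setminus\Sing(\Fcal)$.

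A foliation is determined by its tangent directions on any dense open set. We write $\Aut(\Fcal)$ for the group of automorphisms of $X$ that preserve these directions. Such an automorphism preserves $\Sing(\Fcal)$ and the isomorphism classes of $K_X$ and $K_{\Fcal}$. A general reference is \cite{Bru}.

\section{The Flag Surface}\label{flags}

In this section $E$ is a vector space of dimension $n$ and $\P(E)$ is the space of its one-dimensional subspaces. We suppose that $X\subset \P(E)$, with hyperplane bundle $H$, and we let $\Fcal$ be any foliation on $X$. Put
\[
e=(3H+K_{\Fcal})^2 .
\]

\subsection{Definition and Degree}

For $x\in X^{\circ}$, let $\ell_x\subset\P(E)$ be the line tangent at $x$ to the leaf through $x$. The Pl\"ucker and Segre embeddings give an injective morphism
\[
\gamma:X^{\circ}\longrightarrow \P(E)\times\P(\wedge^2E)\subset\P(E\otimes\wedge^2E),
\qquad \gamma(x)=(x,\ell_x).
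\]
The \textbf{flag surface} $Z$ of $\Fcal$ is the Zariski closure of $\gamma(X^{\circ})$. It is an irreducible surface, and the first projection maps it onto $X$. Since the graph of a morphism is closed, $\gamma(x)$ is the only point of $Z$ lying over a point $x\in X^{\circ}$.

\begin{lemma}\label{degree}
We have $\deg Z+|\Sing(\Fcal)|\le e$.
\end{lemma}

\begin{proof}
After refining the covering, lift the inclusion $X\subset\P(E)$ to holomorphic maps $s_i:U_i\to E\setminus\{0\}$. Then $s_i=h_{ij}s_j$, where $\{h_{ij}\}$ is a cocycle for $H$. Define
\[
\sigma_i=s_i\otimes\bigl(s_i\wedge v_i(s_i)\bigr):U_i\longrightarrow E\otimes\wedge^2E .
\]
As the inclusion is an immersion, $\sigma_i$ vanishes exactly where $v_i$ does, and elsewhere it represents $\gamma$. The Leibniz rule and the identity $s_j\wedge s_j=0$ give
\[
\sigma_i=h_{ij}^3f_{ij}\,\sigma_j .
\]
Hence each linear form $\lambda$ on $E\otimes\wedge^2E$ defines a global section $\{\lambda\circ\sigma_i\}$ of $3H+K_{\Fcal}$.

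Two general linear forms have exactly $\deg Z$ common zeros on $Z$, all of them in $\gamma(X^{\circ})$. The common zeros of the two corresponding sections are therefore $\deg Z$ points of $X^{\circ}$ together with the points of $\Sing(\Fcal)$. This set is finite, so each of its points contributes at least $1$ to the intersection number $e$.
\end{proof}

\subsection{Linear Automorphisms}

Let $\Lin(\Fcal)$ be the group of all $T\in\PGL(E)$ such that $T(X)=X$ and $T|_X\in\Aut(\Fcal)$. We will use two classical facts, whose proofs we include. The first is the construction of equations by cones, as in \cite{Mu}. The second is the form of B\'ezout's Theorem which also underlies \cite[Proposition 3.1]{CF}.

\begin{lemma}\label{classical}
\begin{enumerate}
\item An irreducible surface $Z\subset\P^r$, $r\ge3$, is the common zero set of a family of forms of degree at most $\deg Z$.
\item Let $U\subset\P^r$ be Zariski open, let $\delta\ge 1$, and let $S$ be the common zero set in $U$ of a family of forms of degree at most $\delta$. If $S$ is finite, then $|S|\le\delta^r$.
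\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\notin Z$. The lines joining $q$ to $Z$ sweep out a threefold, so some linear space $\Lambda$ of dimension $r-4$ (empty if $r=3$) misses all of them. Projection from $\Lambda$ maps $Z$ onto a surface of degree at most $\deg Z$ in $\P^3$ which does not contain the image of $q$. The equation of this surface pulls back to a form vanishing on $Z$ and not at $q$.

(2) We show that $|S\cap Y|\le\delta^{\dim Y}\deg Y$ for every irreducible closed $Y\subset\P^r$, by induction on $\dim Y$. This is clear if $Y$ is a point or is disjoint from $U$. Otherwise $Y\cap U$ is infinite, so some form of the family does not vanish identically on $Y$. It cuts $Y$ in components of dimension $\dim Y-1$, whose degrees add up to at most $\delta\deg Y$ by B\'ezout's Theorem. These components cover $S\cap Y$, and we apply the induction hypothesis to each of them.
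\end{proof}

\begin{proposition}\label{equations}
The group $\Lin(\Fcal)$ is the common zero set in $\PGL(E)$ of a family of forms of degree at most $3e$ in the matrix entries. If it is finite, then
\[
|\Lin(\Fcal)|\le(3e)^{n^2-1}.
\]
\end{proposition}

\begin{proof}
An element $T\in\PGL(E)$ acts on $\P(E\otimes\wedge^2E)$ through $\widehat T=T\otimes\wedge^2T$, which sends $(x,\ell)$ to $(Tx,T\ell)$. We claim that
\[
T\in\Lin(\Fcal)\quad\Longleftrightarrow\quad\widehat T(Z)\subset Z .
\]
If $T\in\Lin(\Fcal)$, then $\widehat T\gamma(x)=\gamma(Tx)$ for $x\in X^{\circ}$, and we take closures. Conversely, suppose that $\widehat T(Z)\subset Z$. The first projection gives $T(X)\subset X$, hence $T(X)=X$. If both $x$ and $Tx$ belong to $X^{\circ}$, the point $(Tx,T\ell_x)$ of $Z$ must be $\gamma(Tx)$. Thus $T\ell_x=\ell_{Tx}$ on a dense open set, and $T$ preserves $\Fcal$.

By Lemmas \ref{degree} and \ref{classical}(1), $Z$ is the zero set of forms $P$ of degree at most $e$. So $\Lin(\Fcal)$ is defined by the equations $P(\widehat Tz)=0$, where $P$ runs through these forms and $z$ through the affine cone over $Z$. The entries of $\widehat T$ are cubic forms in those of $T$, so these equations have degree at most $3e$. The last assertion is Lemma \ref{classical}(2) for $U=\PGL(E)\subset\P^{n^2-1}$.
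\end{proof}

\section{Main Results}\label{results}

It remains to choose an embedding in which every automorphism of $\Fcal$ is linear. We first state the standard results that we use.

\begin{remark}\label{standard}
Let $L$ be an ample line bundle on $X$.
\begin{enumerate}
\item The bundle $K_X+4L$ is very ample. This is the well-known consequence of Reider's Theorem \cite{Re}, which applies because $(4L)^2\ge16$ and $4L\cdot C\ge4$ for every curve $C$.
\item Every line bundle $M$ satisfies $(M^2)(L^2)\le(M\cdot L)^2$, by the Hodge Index Theorem. In particular $M^2\le(M\cdot L)^2$.
\item An irreducible projective variety contained in no hyperplane has degree greater than its codimension, see \cite[Lecture 18]{Ha}.
\end{enumerate}
\end{remark}

\begin{theorem}\label{main}
Let $X$ be a smooth irreducible projective surface carrying a foliation $\Fcal$ with $K_{\Fcal}$ ample and $\Aut(\Fcal)$ finite. Put
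\[
H=K_X+4K_{\Fcal},\qquad e=(3H+K_{\Fcal})^2,\qquad m=(K_{\Fcal}\cdot H+1)^2+3K_{\Fcal}^2 .
\]
Then
\[
|\Aut(\Fcal)|\le(3e)^{(H^2+2)^2-1}\le\left((3m^2+2m)K_{\Fcal}^{2}\right)^{(m^2K_{\Fcal}^2+2)^2-1}.
\]
\end{theorem}

\begin{proof}
By Remark \ref{standard}(1), $H$ embeds $X$ in $\P(E)$, where $E=\mathrm H^0(X,H)^{\vee}$, as a surface of degree $H^2$ contained in no hyperplane. By Remark \ref{standard}(3), $n=\dim E\le H^2+2$.

Each $\varphi\in\Aut(\Fcal)$ satisfies $\varphi^*H\simeq H$, so it extends to an element of $\PGL(E)$. The extension is unique: if a matrix fixes every point of $X$, then the irreducible surface $X$ lies in one of its projectivized eigenspaces, which must be all of $\P(E)$. Therefore $\Aut(\Fcal)\simeq\Lin(\Fcal)$, and Proposition \ref{equations} gives the first inequality.

For the second, put $a=K_{\Fcal}\cdot H\ge1$ and $d=K_{\Fcal}^2\ge1$. Then $3a+d\le(a+1)^2+3d=m$, and Remark \ref{standard}(2) with $L=K_{\Fcal}$ yields
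\[
H^2\le a^2\le m^2d,\qquad 3e\le3(3a+d)^2\le(3m^2+2m)d .\qedhere
\]
\end{proof}

This completes the proof of \eqref{CFbound}. The large exponent comes from the dimension of $\PGL(E)$, and we now remove it by solving the same equations on a two-dimensional torus. The idea of passing to an abelian subgroup with a fixed point is taken from \cite{CM}. The use of the Baum--Bott formula together with the classification of surfaces, for foliations without singular points, goes back at least to \cite{Br}.

\begin{theorem}\label{polynomial}
With the hypotheses and notation of Theorem \ref{main},
\[
|\Aut(\Fcal)|\le108\,e^3(H^2)^2\le(10m)^5 .
\]
\end{theorem}

\begin{proof}
We keep the notation of the previous proof and write $G=\Aut(\Fcal)=\Lin(\Fcal)$. We have $H^2\le a^2\le m$ and $16\le e=9H^2+6a+d\le9m$. The second inequality follows because $108\cdot9^3<10^5$.

Suppose first that $\Fcal$ has a singular point $p$. By Lemma \ref{degree}, the stabilizer $G_p$ has index at most $e$ in $G$. Being finite, $G_p$ acts linearly and faithfully in suitable local coordinates $(u,w)$ centered at $p$, by Cartan's Lemma. Its image in $\PGL(2,\C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and so has a cyclic subgroup of index at most $12$. The preimage $B\subset G_p$ of this subgroup is a central extension of a cyclic group, hence abelian, and $[G:B]\le12e$. After a linear change of coordinates, the elements of $B$ act by $(u,w)\mapsto(\alpha u,\beta w)$. In this way we regard $B$ as a subgroup of $(\C^*)^2$.

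Fix a nonzero vector of $E$ over $p$, and lift each element of $B$ to the unique matrix fixing this vector. The lifts form a finite abelian group, so they can be diagonalized simultaneously. We obtain affine coordinates $y_1,\dots,y_{n-1}$ on $\P(E)$, centered at $p$, and characters $\chi_i$ of $B$ such that $y_i\circ g=\chi_i(g)y_i$ for $g\in B$.

On $X$, each $y_i$ is a nonzero power series in $(u,w)$. Its order is the multiplicity at $p$ of a hyperplane section, which is at most $H^2$. Choose a monomial $\mu_i$ of degree at most $H^2$ occurring in $y_i$. Some $2\times2$ minor of the Jacobian matrix of the $y_i$ is nonzero at $p$, so after renumbering we may take $\mu_1=u$ and $\mu_2=w$. Comparing the coefficients of $\mu_i$ in $y_i\circ g=\chi_i(g)y_i$, we find $\chi_i(g)=\mu_i(\alpha,\beta)$ for $g=(\alpha,\beta)\in B$. Thus the injective homomorphism
\[
\rho:(\C^*)^2\longrightarrow\PGL(E),\qquad
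\rho(\alpha,\beta)=\mathrm{diag}\bigl(1,\mu_1(\alpha,\beta),\dots,\mu_{n-1}(\alpha,\beta)\bigr),
\]
extends the inclusion of $B$. The set $\rho^{-1}(G)$ is finite and contains $B$. By Proposition \ref{equations}, it is defined in $(\C^*)^2\subset\P^2$ by equations of degree at most $3eH^2$. Lemma \ref{classical}(2) gives $|B|\le(3eH^2)^2$, and so $|G|\le108\,e^3(H^2)^2$.

Suppose now that $\Sing(\Fcal)$ is empty. Then $-K_{\Fcal}$ is a subbundle of $TX$, and the quotient line bundle $N_{\Fcal}$ satisfies $N_{\Fcal}^2=0$ by the Baum--Bott formula \cite[Chapter 3]{Bru}. Hence
\[
c_1(X)^2-2c_2(X)=K_{\Fcal}^2+N_{\Fcal}^2=K_{\Fcal}^2>0 .
\]
This excludes $X=\P^2$, since $3$ is not a square. The number $c_1^2-2c_2$ vanishes for geometrically ruled surfaces, is nonpositive for minimal surfaces of Kodaira dimension $0$ or $1$, and decreases under blowing up. By the Enriques classification \cite[Chapter VI]{BHPV}, $X$ is therefore of general type. The group $G$ acts faithfully on its minimal model $Y$, and Xiao's Theorem \cite{X1,X2} states that $|\Aut(Y)|\le42^2K_Y^2$. Since $H-K_X$ is ample, $K_Y^2=\mathrm{vol}(K_X)\le \mathrm{vol}(H)=H^2$. We conclude that $|G|\le42^2H^2\le108\,e^3(H^2)^2$.
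\end{proof}

\end{document}
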